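\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\art}{art}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Af}{\mathbb{A}_{\mathbb{Q},f}}
\newcommand{\AEf}{\mathbb{A}_{E,f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}_{\Sigma}}

\begin{document}
\title{The plectic Taniyama group inside a wreath product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15}

\begin{abstract}
We give a short proof of Blake's theorem on the existence and uniqueness of the plectic Taniyama group of a totally real field \(F\). The plectic universal Taniyama element turns out to be a tuple of values of Langlands' element, and the plectic Taniyama group an open subgroup of a wreath product of Langlands' group. The proof starts from class field theory, includes the case \(F=\Q\), and never uses that \(F\) is totally real.
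\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the groups that govern complex multiplication. Langlands \cite{Langlands} built from the Weil group an extension \(\cT\) of \(\Gal(\Qbar/\Q)\) by the Serre group \(\cS\), and Deligne \cite{Deligne} identified this Taniyama group with a motivic Galois group. Nekov\'a\v{r} \cite{Nekovar} found that parts of CM theory over a totally real field \(F\) extend from \(\Gal(\Qbar/\Q)\) to the plectic Galois group \(\Aut_F(F\otimes\Qbar)\); see \cite{NS} for the conjectural framework and \cite{Leonhardt} for later work. Blake \cite{Blake} then constructed a plectic Taniyama group
\[ 1\to \cS^{\Sigma}\to\cT_F\to\Aut_F(F\otimes\Qbar)\to 1,\qquad \Sigma=\Hom(F,\Qbar), \]
by proving a plectic version of each step of Langlands' construction. Our purpose is to give a simpler proof of his theorem, in which one identity replaces all of these plectic steps.

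Throughout, number fields lie in \(\Qbar\subset\mathbb{C}\), tensor products are over \(\Q\), we put \(\Gamma_{k/k'}=\Gal(k/k')\), and \(c\) is complex conjugation. As in \cite{Blake}, \(E\) denotes a CM number field which is Galois over \(\Q\). Thus \(c\) is central in \(G=\Gamma_{E/\Q}\). We write \(C=\AEf^\times/E^\times\), and for a \(\Q\)-torus \(S\) split by \(E\) we put
\[ M(S)=S(\AEf)/S(E)=\Hom(X^*(S),C). \]

\medskip
\textbf{The classical theory.} Let \(\Gamma\) be a profinite group and \(S\) a torus or pro-torus over \(\Q\). An \emph{adelic extension} of \(\Gamma\) by \(S\) is an exact sequence \(1\to S\to T\to\Gamma\to1\) of affine group schemes over \(\Q\), with a continuous homomorphism \(s:\Gamma\to T(\Af)\) such that \(s(\gamma)\) lies over \(\gamma\). If \(S\) is a torus split by \(E\), each \(\gamma\) has a lift \(a(\gamma)\in T(E)\), and we call
\[ f:\Gamma\to M(S),\qquad f(\gamma)=a(\gamma)^{-1}s(\gamma), \]
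the \emph{invariant} of the extension. The map used in \cite{MS} and \cite{Blake} is \(\overline b(\gamma)=s(\gamma)a(\gamma)^{-1}\). Since \(a(\gamma)^{-1}\) lifts \(\gamma^{-1}\), the two are related by \(\overline b(\gamma)=f(\gamma^{-1})^{-1}\).

The torus \(T_E=\Res_{E/\Q}\mathbb{G}_m\) has a basis of characters \([\sigma]\), \(\sigma\in G\). The Serre group of level \(E\) is the quotient \(q:T_E\to\cS^E\) whose characters are the \(\sum n_\sigma[\sigma]\) with \(n_\sigma+n_{c\sigma}\) independent of \(\sigma\), and \(\cS=\varprojlim\cS^E\) under the norm maps. For a point \(x\) of \(T_E\), or an element of \(M(T_E)\), we use the coordinates \(x_\sigma=[\sigma^{-1}](x)\). An element \(\tau\in G\) acts on \(M(T_E)\) algebraically, as an automorphism of \(T_E\), and arithmetically, through \(\AEf\). These actions pass to \(\cS^E\) and are given respectively by
\begin{equation}\label{actions}
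(\tau\star x)_\sigma=x_{\tau^{-1}\sigma},\qquad ({}^\tau x)_\sigma=\tau(x_{\sigma\tau}).
\end{equation}

Let \(W=W_{E/\Q,f}\) be the quotient of the relative Weil group \(W_{E/\Q}\) by \((E\otimes\mathbb{R})^\times\). Our arithmetic input consists of the following standard facts; see \cite[\S1]{Tate} for the first three and \cite{Chevalley} for the last.
\begin{itemize}
\item[(W1)] \(W\) is an extension of \(G\) by \(C\) inducing the natural action on \(C\). There is a surjection \(\varphi:W\to\Gamma_{E^{ab}/\Q}\) over \(G\) which restricts to the Artin map on \(C\). Its kernel is \(D=\overline{E^\times}/E^\times\), the closure being taken in \(\AEf^\times\).
\item[(W2)] The element \(c\in\Gamma_{E^{ab}/\Q}\) has a lift of order two in \(W\), supplied by the Weil group of \(\mathbb{R}\).
\item[(W3)] If \(W'\) and \(C'\) are the groups attached to \(E'\supset E\), there is a surjection \(W'\to W\) compatible with the maps \(\varphi\). If \(H\subset W'\) is the inverse image of \(C\), the transfer \(H\to C'\) is the composite \(H\to C\subset C'\).
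\item[(Ch)] The topology of \(\AEf^\times\) induces the profinite topology on \(\mathcal{O}_E^\times\).
\end{itemize}

Choose a lift \(\tilde c\in W\) of \(c\in\Gamma_{E^{ab}/\Q}\) and lifts \(w_\sigma\in W\) of the \(\sigma\in G\) with \(w_{c\sigma}=\tilde cw_\sigma\). This is possible exactly when \(\tilde c^2=1\), and we call such a family \((w_\sigma)\) \emph{admissible}. For \(\gamma\in W\) define \(h^E(\gamma)\in M(T_E)\) by
\[ h^E(\gamma)_\sigma=w_{\gamma\sigma}^{-1}\,\gamma\,w_\sigma . \]
The map \(q\circ h^E\) induces Langlands' universal Taniyama element \(f^E:\Gamma_{E^{ab}/\Q}\to M(\cS^E)\). The Taniyama group \((\cT^E,s^E)\) of level \(E\) is the adelic extension with invariant \(f^E\).

\medskip
\textbf{This article.} Let \(F\subset E\) be totally real. We recall Blake's definition of the plectic element. For groups \(B\subset A\), let \(A\#B\) be the group of bijections of \(A\) that commute with right multiplication by \(B\). There is a canonical isomorphism \(g\mapsto\alpha_g\) from \(\Aut_F(F\otimes E^{ab})\) to \(\Gamma_{E^{ab}/\Q}\#\Gamma_{E^{ab}/F}\), recalled in \S2. Let \(W_{E/F,f}\subset W\) be the inverse image of \(\Gamma_{E/F}\), and choose a lift \(\tilde\alpha\in W\#W_{E/F,f}\) of \(\alpha_g\). For \(i\in\Sigma\) put
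\[ i(\tilde\alpha)(y)=\tilde\alpha(yu)u^{-1}\qquad (y\in W), \]
where \(u\in W\) is any element with \(u|_F=i\). Then \(i(\tilde\alpha)\) lies in \(W\#C\), so it permutes \(G\). The torus \(T_{F\otimes E}=\Res_{F\otimes E/\Q}\mathbb{G}_m\) has a basis of characters \([i\otimes\sigma]\), and \(h_F^E(\tilde\alpha)\in M(T_{F\otimes E})\) is defined by
\begin{equation}\label{blake}
[i\otimes\sigma^{-1}]\bigl(h_F^E(\tilde\alpha)\bigr)=w_{i(\tilde\alpha)\sigma}^{-1}\cdot i(\tilde\alpha)(w_\sigma).
\end{equation}
The map \(a\otimes e\mapsto(j(a)e)_{j\in\Sigma}\) identifies \(T_{F\otimes E}\) with \(T_E^\Sigma\). Put \(\cS_F^E=(\cS^E)^\Sigma\). The plectic universal Taniyama element \(f_F^E(g)\) is the image of \(h_F^E(\tilde\alpha)\) in \(M(\cS_F^E)\).

\begin{theorem}[{Blake \cite[Theorem 1.2]{Blake}}]\label{main}
Let \(F\) be a totally real number field and \(E\supset F\) a CM field, Galois over \(\Q\).
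\begin{enumerate}
\item The element \(f_F^E(g)\) depends only on \(g\), and not on \(\tilde\alpha\), \(\tilde c\) or \((w_\sigma)\).
\item Up to unique isomorphism, there is exactly one adelic extension \((\cT_F^E,s_F^E)\) of \(\Aut_F(F\otimes E^{ab})\) by \(\cS_F^E\) with \(\overline b(g)=f_F^E(g^{-1})^{-1}\), that is, with invariant \(f_F^E\).
\item As \(E\) grows these extensions form a projective system, compatibly with the norm maps, the restriction maps and the splittings. Their pull-backs to \(\Aut_F(F\otimes\Qbar)\) have as limit an adelic extension \((\cT_F,s_F)\) of that group by \(\cS^\Sigma\).
\end{enumerate}
\end{theorem}

The idea of our proof is to forget that \(g\) is \(F\)-linear. As an automorphism of the ring \(F\otimes E^{ab}=(E^{ab})^\Sigma\), it consists of a permutation of the factors and elements \(g_j\in\Gamma_{E^{ab}/\Q}\), one for each \(j\in\Sigma\). This embeds the plectic Galois group, without any choices, in the wreath product \(\Sym\ltimes\Gamma_{E^{ab}/\Q}^\Sigma\), where \(\Sym\) is the symmetric group. We prove Theorem \ref{main} together with the following description.

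\begin{theorem}\label{wreath}
We have \(f_F^E(g)=(f^E(g_j))_{j\in\Sigma}\). The group \(\cT_F^E\) is the inverse image of \(\Aut_F(F\otimes E^{ab})\) in \(\Sym\ltimes(\cT^E)^\Sigma\), and \(s_F^E\) is given by \(s^E\) in each factor. In the same way \(\cT_F\subset\Sym\ltimes\cT^\Sigma\).
\end{theorem}

The plectic part of the argument is in \S2 and \S5. No change of representatives, cocycle relation, Galois invariance or norm relation has to be checked for \(f_F^E\), and we do not need the action of the plectic group on CM types. So that the work is not merely passed on to Langlands' theorem, \S3 and \S4 prove everything we use about the case \(F=\Q\), including the passage from invariants to extensions, which \cite{Blake} quotes from \cite{MS}. There a single fact about units replaces both the connectedness argument of \cite[\S5]{Blake} and the lifting result quoted in \cite[Proposition 6.4]{Blake}.

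The only earlier proof of Theorem \ref{main} known to us is Blake's. He observes the formula of Theorem \ref{wreath} on the subgroup \(\Gamma_{E^{ab}/E}^\Sigma\) \cite[\S6, Example]{Blake}. Wreath products are used in \cite{Nekovar} and \cite{NS}, in the form of an isomorphism of the plectic group with \(\Sym\ltimes\Gamma_{\Qbar/F}^\Sigma\) that depends on coset representatives. We claim no novelty for the results of \S3 and \S4. The computations of \S3 go back to Langlands and Tate (see \cite{MS}, \cite{Milne}), and are those that Blake generalises. The two propositions of \S4 are a variant of \cite[Proposition 2.7]{MS}, and the existence proof follows the idea of Serre's construction of the groups \(S_{\mathfrak m}\) \cite[Chapter II]{Serre}.

\section{The plectic element in coordinates}

For a group or group scheme \(A\), the law of \(\Sym\ltimes A^\Sigma\) is
\[ (\pi,(a_j))\,(\pi',(a'_j))=(\pi\pi',(a_{\pi'(j)}a'_j)). \]
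Let \(k\subset\Qbar\) be Galois over \(\Q\) and contain \(F\), and identify \(F\otimes k\) with \(k^\Sigma\) as above. A ring automorphism \(g\) of \(k^\Sigma\) permutes the primitive idempotents, so it has the form
\[ (gx)_{\pi(j)}=g_j(x_j),\qquad \pi\in\Sym,\quad g_j\in\Gamma_{k/\Q}. \]
It is \(F\)-linear when it fixes \((j(a))_j\) for every \(a\in F\). Hence
\begin{equation}\label{embed}
\Aut_F(F\otimes k)=\{(\pi,(g_j))\in\Sym\ltimes\Gamma_{k/\Q}^\Sigma \;:\; g_j\circ j=\pi(j)\text{ for all }j\},
\end{equation}
an open subgroup of the wreath product.

The bijection \(\alpha_g\) is defined in \cite[\S2]{Blake} as follows. One chooses \(r_j\in\Gamma_{k/\Q}\) extending \(j\) and uses it to twist the \(j\)th factor of \(k^\Sigma\). The components of \(g\) become \(\eta_j=r_{\pi(j)}^{-1}g_jr_j\in\Gamma_{k/F}\), and \(\alpha_g\in\Gamma_{k/\Q}\#\Gamma_{k/F}\) is determined by \(\alpha_g(r_j)=r_{\pi(j)}\eta_j\). This equals \(g_jr_j\), so
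\begin{equation}\label{alpha}
\alpha_g(y)=g_j\,y\qquad\text{whenever } y|_F=j.
\end{equation}

\begin{proposition}\label{key}
Let \(g\in\Aut_F(F\otimes E^{ab})\). The lifts \(\tilde\alpha\) of \(\alpha_g\) correspond to the families of lifts \(\tilde g_j\in W\) of the \(g_j\), and for every admissible family \((w_\sigma)\) we have
\[ h_F^E(\tilde\alpha)=\bigl(h^E(\tilde g_j)\bigr)_{j\in\Sigma}\in M(T_E)^\Sigma. \]
\end{proposition}

\begin{proof}
For \(\tilde\alpha\in W\#W_{E/F,f}\), the element \(\tilde g_j=\tilde\alpha(y)y^{-1}\) depends only on \(j=y|_F\). By \eqref{alpha}, \(\tilde\alpha\) lifts \(\alpha_g\) exactly when \(\varphi(\tilde g_j)=g_j\) for all \(j\). Conversely any such family \((\tilde g_j)\) defines a lift, because \(j\mapsto g_j\circ j\) is a permutation.

Fix \(i\in\Sigma\) and \(\sigma\in G\), and put \(j=\sigma\circ i\). Since \(i(a)\sigma^{-1}(e)=\sigma^{-1}(j(a)e)\), the character \([i\otimes\sigma^{-1}]\) is the coordinate \(x\mapsto x_\sigma\) on the \(j\)th factor of \(T_E^\Sigma\). If \(u|_F=i\) then \(w_\sigma u|_F=j\), and so
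\begin{equation}\label{twist}
i(\tilde\alpha)(w_\sigma)=\tilde\alpha(w_\sigma u)u^{-1}=\tilde g_jw_\sigma .
\end{equation}
The right side of \eqref{blake} is therefore \(w_{g_j\sigma}^{-1}\tilde g_jw_\sigma=h^E(\tilde g_j)_\sigma\).
\end{proof}

The algebraic action of \(g\) defined in \cite[\S4]{Blake} pulls \([i\otimes(i(\tilde\alpha)\sigma)^{-1}]\) back to \([i\otimes\sigma^{-1}]\). By \eqref{twist} the first character is the coordinate of index \(g_j\sigma\) on the factor \(\pi(j)\). So this action, on \(T_E^\Sigma\) and on \(\cS_F^E\), is
\begin{equation}\label{plecticaction}
(g\star t)_{\pi(j)}=g_j\star t_j .
\end{equation}

\begin{remark}
Blake's formula for Nekov\'a\v{r}'s half-transfer \cite[Theorem 1.1]{Blake} is not needed below, but it can be read off here. Let \(K\) be a CM field with maximal real subfield \(F\), let \(\Phi=\{\phi_j\}\) be a CM type with \(\phi_j|_F=j\), and let \(v_\rho\in\Gamma_{\Qbar/\Q}\) extend the embeddings \(\rho\) of \(K\), with \(v_{c\rho}=cv_\rho\). Nekov\'a\v{r}'s map may be computed with any representatives \(r_j\) \cite[\S2.1]{Nekovar}. For \(r_j=v_{\phi_j}\) it sends \(g\) to
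\[ \prod_j (c^{\epsilon_j}r_{\pi(j)})^{-1}\,r_{\pi(j)}\eta_j\in\Gamma_{K^{ab}/K},\qquad\text{where }\eta_j|_K=c^{\epsilon_j}. \]
Here \(r_{\pi(j)}\eta_j=\alpha_g(v_{\phi_j})\), and \(c^{\epsilon_j}r_{\pi(j)}\) is the \(v_\rho\) with the same restriction to \(K\). The product is thus \(\prod_{\phi\in\Phi}v_{\alpha_g\phi}^{-1}\alpha_g(v_\phi)\), which is Blake's formula.
\end{remark}

\section{The classical Taniyama element}

The field \(F\) plays no part in this section or the next. Let
\[ J=\{x\in\widehat{\mathcal O}_E^{\times}: x\equiv1 \bmod 3\},\qquad V=J\cap E^\times . \]
The subgroup \(J\) of \(\AEf^\times=T_E(\Af)\) is compact, open and \(G\)-stable. Because it is open, \(J\cap\overline{E^\times}=\overline V\) and \(\overline{E^\times}=E^\times\overline V\). Thus \(\overline V\) is the kernel of the Artin map on \(J\), and \(D=\overline V/V\).

\begin{proposition}\label{units}
The map \(q:T_E(\Af)\to\cS^E(\Af)\) is trivial on \(\overline V\). The element \(c\in\Gamma_{E^{ab}/\Q}\) has only one lift \(\tilde c\in W\) of order two.
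\end{proposition}

\begin{proof}
Let \(v\in V\), let \(\chi=\sum n_\sigma[\sigma]\) with \(n_\sigma+n_{c\sigma}=m\), and put \(z=\chi(v)\). Then \(z\) is a unit congruent to \(1\) modulo \(3\), and \(z\cdot c(z)=N_{E/\Q}(v)^m=1\). So every conjugate of \(z\) has absolute value \(1\), and every conjugate of the algebraic integer \((z-1)/3\) has absolute value at most \(2/3\). Hence \(z=1\). Thus \(q\) kills \(V\), and by continuity \(\overline V\).

The second claim follows from an argument of Tate \cite[Lemma 2.4]{Milne}. The case \(\chi=[1]-[c]\) shows that \(c\) acts trivially on \(V\), hence on \(D\). If \(\tilde c\) and \(d\tilde c\) both have order two, with \(d\in D\), it follows that \(d^2=1\). But \(D=V\otimes_{\Z}(\widehat\Z/\Z)\) by (Ch), and this is a \(\Q\)-vector space. So \(d=1\).
\end{proof}

Suppose that a profinite group \(\Gamma\) acts on a torus \(S\) split by \(E\), the action being written \(\star\). We consider three conditions on a map \(f:\Gamma\to M(S)\).
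\begin{itemize}
\item[(a)] \(f(\gamma_1\gamma_2)=(\gamma_2^{-1}\star f(\gamma_1))\cdot f(\gamma_2)\) for all \(\gamma_1,\gamma_2\in\Gamma\).
\item[(b)] The values of \(f\) are fixed by the arithmetic action of \(G\).
\item[(c)] On some open normal subgroup \(U\subset\Gamma\) acting trivially on \(S\), the map \(f\) lifts to a continuous homomorphism \(\lambda:U\to S(\Af)\) with \(\lambda(\gamma u\gamma^{-1})=\gamma\star\lambda(u)\) for all \(\gamma\in\Gamma\), \(u\in U\).
\end{itemize}

\begin{proposition}\label{classical}
The map \(q\circ h^E:W\to M(\cS^E)\) is independent of \(\tilde c\) and \((w_\sigma)\). It factors through a map \(f^E\) on \(\Gamma_{E^{ab}/\Q}\), which satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{proposition}

\begin{proof}
Write \(h=h^E\). By Proposition \ref{units} there is only one \(\tilde c\). Any other admissible family is therefore \((w_\sigma e_\sigma)\), with \(e_\sigma\in C\) and \(e_{c\sigma}=e_\sigma\). A character of \(\cS^E\) has the form \(x\mapsto\prod x_\sigma^{n_\sigma}\) with \(n_\sigma+n_{c\sigma}=m\), and the change of family multiplies its value at \(h(\gamma)\) by
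\[ \prod_{\sigma\in G}(e_\sigma/e_{\gamma\sigma})^{n_\sigma}=\prod_{\sigma\in G/\langle c\rangle}(e_\sigma/e_{\gamma\sigma})^{m}=1 . \]
This proves independence. Now let \(\gamma,\gamma_1,\gamma_2\in W\), \(\tau\in G\) and \(x\in\AEf^\times=T_E(\Af)\), and put \(w'_\sigma=w_{\sigma\tau}w_\tau^{-1}\). The definition of \(h\) gives
\[ h(\gamma_1\gamma_2)_\sigma=h(\gamma_1)_{\gamma_2\sigma}\,h(\gamma_2)_\sigma,\qquad
\tau(h(\gamma)_{\sigma\tau})=(w'_{\gamma\sigma})^{-1}\gamma\,w'_\sigma,\qquad
h(x)_\sigma=\sigma^{-1}(x). \]
By \eqref{actions}, the first identity is (a) on \(W\). The second gives (b), because \((w'_\sigma)\) is admissible. The third says that
\begin{equation}\label{ideles}
q(h(x))=q(x)\bmod \cS^E(E).
\end{equation}
By Proposition \ref{units}, \(q\circ h\) is therefore trivial on \(D=\overline V/V\), and by (a) it factors through \(W/D=\Gamma_{E^{ab}/\Q}\).

Finally let \(U=\art(J)\simeq J/\overline V\). This subgroup is open, since it corresponds to a ray class field, and normal, since \(J\) is \(G\)-stable. By Proposition \ref{units}, \(q|_J\) induces a continuous homomorphism \(\lambda:U\to\cS^E(\Af)\). It lifts \(f^E|_U\) by \eqref{ideles}, and it is equivariant because \(q\) and the Artin map are. This is (c).
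\end{proof}

\begin{proposition}\label{norm}
For \(E'\supset E\) and \(\gamma\in\Gamma_{E'^{ab}/\Q}\), we have \(N_{E'/E}(f^{E'}(\gamma))=f^E(\gamma|_{E^{ab}})\) in \(\cS^E(\mathbb{A}_{E',f})/\cS^E(E')\).
\end{proposition}

\begin{proof}
Use the notation of (W3), and lift \(\gamma\) to \(W'\). Let \(\tilde c'\in W'\) be the lift of \(c\) of order two. Choose lifts \(w_\sigma\in W'\) of the \(\sigma\in G\) with \(w_{c\sigma}=\tilde c'w_\sigma\), and representatives \(t_y\) for the cosets \(y\in H/C'\). Then \((w_\sigma t_y)\) is admissible for \(E'\), and the image of \((w_\sigma)\) in \(W\) is admissible for \(E\). Fix \(\sigma\), and put \(z=w_{\gamma\sigma}^{-1}\gamma w_\sigma\in H\). The \(\sigma\)-coordinate of \(N_{E'/E}(h^{E'}(\gamma))\) is the product of the coordinates of \(h^{E'}(\gamma)\) above \(\sigma\), namely \(\prod_y t_{zy}^{-1}zt_y\). This is the transfer of \(z\). By (W3) it equals the image of \(z\) in \(C\), which is \(h^E(\gamma)_\sigma\).
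\end{proof}

\section{Adelic extensions}

Let \(S\) be a torus split by \(E\), with an action \(\star\) of a profinite group \(\Gamma\). Put \(\Lambda=\Gamma\ltimes S(\AEf)\), and let \(G\) act on \(\Lambda\) through the second factor. For a map \(f:\Gamma\to M(S)\), whose values we regard as cosets, put
\[ P(f)=\{\gamma x^{-1}:\gamma\in\Gamma,\ x\in f(\gamma)\}\subset\Lambda . \]
Condition (a) says exactly that \(P(f)\) is a subgroup, and (b) that it is \(G\)-stable.

Suppose that \((T,s)\) is an adelic extension with action \(\star\) and invariant \(f\). Then \(\gamma x\mapsto s(\gamma)x\) is a \(G\)-equivariant embedding of \(\Lambda\) in \(T(\AEf)\), and it identifies \(P(f)\) with \(T(E)\). In particular \(f\) satisfies (a). Over \(E\), the map \(T\to\Gamma\) is a torsor under a split torus, so it is Zariski locally trivial. Every open cover of the profinite space \(\Gamma\) is refined by a finite partition into open sets. Hence there is a section \(a\) which is a morphism of \(E\)-schemes, and \(T_{/E}\simeq\Gamma\times S_{/E}\) as schemes. In particular \(T_{/E}\) is reduced and its \(E\)-points are dense, so identities between morphisms can be checked on \(E\)-points.

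\begin{proposition}\label{exist}
A map \(f:\Gamma\to M(S)\) satisfying \textup{(a)}, \textup{(b)} and \textup{(c)} is the invariant of an adelic extension of \(\Gamma\) by \(S\) with action \(\star\).
\end{proposition}

\begin{proof}
By (c), \(N=\{u\lambda(u)^{-1}:u\in U\}\) is a normal subgroup of \(\Lambda\), contained in \(P(f)\) and fixed pointwise by \(G\). The groups \(P(f)/N\subset\Lambda/N\) are extensions of the finite group \(\Delta=\Gamma/U\) by \(S(E)\) and \(S(\AEf)\) respectively. Choose lifts \(a_\delta\in P(f)/N\) of the \(\delta\in\Delta\), with \(a_1=1\). In both groups the multiplication and the action of \(\tau\in G\) are given by the same formulas
\[ (a_\delta t)(a_\epsilon t')=a_{\delta\epsilon}\,z_{\delta,\epsilon}\,(\epsilon^{-1}\star t)\,t',\qquad {}^\tau(a_\delta t)=a_\delta\,y_{\tau,\delta}\,{}^\tau t, \]
with constants \(z_{\delta,\epsilon},y_{\tau,\delta}\in S(E)\). These formulas make the finite disjoint union \(\coprod_\delta a_\delta S_{/E}\) into an affine algebraic group over \(E\) with a semilinear action of \(G\), since the axioms hold on \(E\)-points. By Galois descent it comes from an extension \(B\) of \(\Delta\) by \(S\) over \(\Q\). By construction \(B(E)=P(f)/N\), and \(\Lambda/N\) is \(G\)-equivariantly a subgroup of \(B(\AEf)\).

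As \(G\) fixes \(\Gamma\subset\Lambda\), we obtain a homomorphism \(s_0:\Gamma\to B(\AEf)^G=B(\Af)\). It equals \(\lambda\) on the open subgroup \(U\), so it is continuous. Take \(T=B\times_\Delta\Gamma\) and \(s(\gamma)=(s_0(\gamma),\gamma)\). For \(x\in f(\gamma)\) the point \(s(\gamma)x^{-1}\) lies in \(T(E)\), so the invariant of \((T,s)\) is \(f\).
\end{proof}

\begin{proposition}\label{rigid}
Let \((T,s)\) and \((T',s')\) be adelic extensions of \(\Gamma\) and \(\Gamma'\) by tori \(S\) and \(S'\) split by \(E\), with invariants \(f\) and \(f'\). Let \(p:\Gamma\to\Gamma'\) be a continuous homomorphism and \(\nu:S\to S'\) a \(p\)-equivariant homomorphism with \(\nu\circ f=f'\circ p\). Then there is a unique homomorphism \(\psi:T\to T'\) over \(\Q\) which induces \(\nu\) and \(p\) and satisfies \(\psi\circ s=s'\circ p\).
\end{proposition}

\begin{proof}
On \(\Lambda\) we must have \(\psi(s(\gamma)x)=s'(p\gamma)\nu(x)\). Since \(T(E)\subset\Lambda\), this gives uniqueness. By hypothesis the formula does define a \(G\)-equivariant homomorphism \(\psi:T(E)\to T'(E)\). It is enough to show that this comes from a morphism of \(E\)-schemes. That morphism is then a \(G\)-equivariant homomorphism, so it descends to \(\Q\), and it obeys the formula on all of \(\Lambda=T(E)\cdot S(\AEf)\).

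Choose sections \(a\) and \(a'\) as above. Then \(\psi(a(\gamma)t)=a'(p\gamma)\,d(\gamma)\,\nu(t)\) for \(t\in S(E)\), where
\[ d(\gamma)=a'(p\gamma)^{-1}s'(p\gamma)\cdot\nu\bigl(a(\gamma)^{-1}s(\gamma)\bigr)^{-1}. \]
The map \(d:\Gamma\to S'(\AEf)\) is continuous and takes values in the countable set \(S'(E)\). By Baire's theorem it is constant on a non-empty open set \(\Omega\subset\Gamma\). So \(\psi\) is given by a morphism over \(\Omega\). As \(\psi\) is a homomorphism, the same holds over every translate of \(\Omega\). These morphisms agree on \(E\)-points, so they glue.
\end{proof}

\section{The plectic Taniyama group}

\begin{proof}[Proof of Theorems \ref{main} and \ref{wreath}]
(1) Propositions \ref{key} and \ref{classical} give \(f_F^E(g)=(f^E(g_j))_j\), and the right side involves no choices.

(2) By Propositions \ref{classical} and \ref{exist} there is an adelic extension \((\cT^E,s^E)\) with invariant \(f^E\). Form the exact sequence
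\[ 1\to(\cS^E)^\Sigma\to\Sym\ltimes(\cT^E)^\Sigma\to\Sym\ltimes\Gamma_{E^{ab}/\Q}^\Sigma\to1, \]
and let \(\cT_F^E\) be the inverse image of the open subgroup \eqref{embed}. It is an extension of \(\Aut_F(F\otimes E^{ab})\) by \(\cS_F^E\), it induces the action \eqref{plecticaction}, and \(s_F^E(g)=(\pi,(s^E(g_j)))\) is a continuous splitting. If \(a_j\in\cT^E(E)\) lifts \(g_j\), the invariant at \(g\) is the class of
\[ (\pi,(a_j))^{-1}\,(\pi,(s^E(g_j)))=(1,(a_j^{-1}s^E(g_j))), \]
which is \((f^E(g_j))_j=f_F^E(g)\). This proves existence.

Uniqueness among extensions with the action \eqref{plecticaction}, which is the setting of \cite[\S6]{Blake}, is Proposition \ref{rigid} with \(\nu\) and \(p\) the identity maps. In fact no other action \(\star'\) can occur. By (a) for both actions, the endomorphism \(\theta(t)=(g\star t)/(g\star't)\) of \(\cS_F^E\) kills every value of \(f_F^E\). By \eqref{ideles} these values include the class of \(t=(q(x_j))_j\) for any \(x_j\in T_E(\Q_\ell)\subset T_E(\Af)\), where \(\ell\) is a fixed prime. So \(\theta(t)\) is an \(E\)-point which is trivial away from \(\ell\), and hence trivial. Such \(t\) are Zariski dense, so \(\theta=1\).

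(3) Let \(E'\supset E\). By Proposition \ref{norm}, Proposition \ref{rigid} applies over \(E'\) to the norm and restriction maps. It gives homomorphisms \(\cT^{E'}\to\cT^E\) respecting the splittings, and by uniqueness they are transitive in \(E\). Applying them in each factor gives the projective system \((\cT_F^E,s_F^E)\).

Pull each \(\cT^E\) back to \(\Gamma_{\Qbar/\Q}\) and let \(\cT\) be the limit. The map \(\cT\to\Gamma_{\Qbar/\Q}\) has kernel \(\cS\), and it is faithfully flat because this holds at each level. The limit of the splittings is continuous, since every regular function on \(\cT\) comes from some level. Limits commute with finite products and inverse images. So the limit \(\cT_F\) of the pull-backs of the \(\cT_F^E\) is the inverse image of \(\Aut_F(F\otimes\Qbar)\) in \(\Sym\ltimes\cT^\Sigma\). With the factorwise splitting, this is an adelic extension of \(\Aut_F(F\otimes\Qbar)\) by \(\cS^\Sigma\).
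\end{proof}

\begin{remark}
In \eqref{embed} the permutation is determined by the other components. Letting \(\cT\) act on \(\Sigma\) through \(\Gamma_{\Qbar/\Q}\), we can therefore write
\[ \cT_F=\{(t_j)\in\cT^\Sigma : j\mapsto t_j\circ j\text{ is a bijection of }\Sigma\},\qquad (tt')_j=t_{t'_j\circ j}\;t'_j . \]
This defines an adelic extension of \(\Aut_F(F\otimes\Qbar)\) by \(\cS^\Sigma\) for every number field \(F\), totally real or not. It also exhibits the functoriality proved in \cite{Blake}: an embedding \(F\to F'\) induces the homomorphism \((t_j)_j\mapsto(t_{j'|_F})_{j'}\), and \(\cT=\cT_\Q\to\cT_F\) is the diagonal.
\end{remark}

\end{document}
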